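\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal derivative bounds for conformal fractals]{Optimal derivative bounds for Perron-Frobenius eigenfunctions of conformal fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constants in the derivative bounds of Chousionis, Leykekhman, Urba\'nski and Wendt for the eigenfunction $\rho_t$ of a conformal graph directed Markov system. For M\"obius systems the best constant of order $k$ is $2t(2t+1)\cdots(2t+k-1)$ in every dimension. For arbitrary planar systems and $t\ge3/2$ it is the $k$-th derivative of $(1+x)^t(1-x)^{-3t}$ at $0$. This follows from a new Bieberbach type inequality for real powers of the derivative of a univalent function. For every $t>0$ we also compute the best planar constants of orders one and two, and we show that the growth in $k$ is given by the universal integral means spectrum.
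\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hausdorff dimension of a self-similar set satisfying the open set condition can be read off from its contraction ratios \cite{Hu}. For nonlinear conformal systems it is determined by the topological pressure $P(t)$. This principle goes back to Bowen \cite{Bo}, and Mauldin and Urba\'nski \cite{MU} established it for \emph{conformal graph directed Markov systems} (CGDMS). The number $e^{P(t)}$ is the leading eigenvalue of a Perron-Frobenius operator, and it usually has to be computed numerically.

In the method of Falk and Nussbaum \cite{FN1,FN2,FN3} one interpolates the positive eigenfunction $\rho_t$ of this operator. The error is controlled by a priori bounds for $|D^\alpha\rho_t|/\rho_t$, whose constants enter directly into the width of the certified interval. Let $(a)_k=a(a+1)\cdots(a+k-1)$. Falk and Nussbaum obtained bounds with the constant $(2t)_k$ for real continued fractions, and bounds up to order four for complex ones. Brown \cite{Br} proved the bound $(2t)_k$ for pure partial derivatives of every order of planar continued fraction systems. Sharp bounds of orders one and two for continued fractions in $\R^n$ are due to Brown, Chousionis, Leykekhman and Urba\'nski \cite{BCLU}.

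General systems were treated by Chousionis, Leykekhman, Urba\'nski and Wendt \cite[Theorem 3.1]{CLUW}. Let $\eta_\cS$ be the distance from the phase space to the boundary of the domain on which the maps are conformal. They showed that $\rho_t$ is real analytic and that $|D^\alpha\rho_t|\le C\eta_\cS^{-k}\rho_t$ for $|\alpha|=k$. For M\"obius systems their constant is
\[
C=\alpha!\,(\sqrt n/u)^k(1-2s-s^2)^{-t},\qquad 0<u<s<\sqrt2-1,
\]
which they improved to $(2t)_k$ for $k\le2$ \cite[Corollary 3.3]{CLUW}. For arbitrary planar systems it is
\[
C=\alpha!\Big(\frac{ML}{s}\Big)^k\Big(\frac{(1+r)^3}{(1-r)^5}\Big)^{tL^2/(L-2)^2},\qquad 0<s<r<1,\ M>1,\ L>2.
\]
We know of no later improvement in this generality.

Our aim is to find the optimal constants. Put
\begin{equation}\label{eq:Kk}
K_k(t)=\frac{d^k}{dx^k}\Big|_{x=0}\Big(\frac{1+x}{(1-x)^3}\Big)^t .
\end{equation}
Thus $K_0=1$, $K_1=4t$ and $K_{k+1}=4tK_k+k(k-1+2t)K_{k-1}$. In Theorem \ref{thm:main} we prove the following.
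\begin{enumerate}
\item For M\"obius systems, and hence for all systems when $n\ge3$, the best constant of order $k$ is $(2t)_k$.
\item For planar systems and $t\ge3/2$, the best constant of order $k$ is $K_k(t)$.
\item For planar systems and all $t>0$, the best constants of orders one and two are explicit, and the growth exponent in $k$ is the universal integral means spectrum $B(t)$. Statement (2) is false for every $t<1$.
\end{enumerate}
For $t<n$ the constants remain optimal if one only considers systems whose limit set has dimension $t$.

The first statement is elementary, and the second is the main point of the paper. For even integers $t$ it can be deduced from de Branges' theorem \cite{dB}. For other $t$ we need a sharp inequality for the coefficients of $(f')^q$, where $f$ is univalent and $q\ge3/4$ is real (Theorem \ref{thm:coef}). We follow de Branges' strategy of finding a quadratic expression which is monotone along Loewner chains. Its weights are generated by the Koebe flow, as in Weinstein \cite{We}, and positivity comes from Clausen's formula, as in Askey and Gasper \cite{AG}. The closest results that we know are those of Bertilsson \cite{Be} and of Roth and Wirths \cite{RW}, who treat an initial range of coefficients of \emph{negative} powers of $f'$. For the growth exponent we adapt a perturbation argument of Carleson and Jones \cite{CJ}.

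We expect (2) to hold for all $t\ge1$. We have not proved this: for $1\le t<3/2$ and $k\ge3$ we determine the best constant only up to a factor independent of $k$. Table \ref{tab} collects the results. In Section \ref{sec:app} they reduce the interpolation error bound for the non-M\"obius example of \cite{CLUW} by a factor of more than $5000$.

\begin{table}[ht]
\caption{The best constant in $\|D^k\rho_t\|\le C\eta_\cS^{-k}\rho_t$.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
systems & parameter & order & best constant\\ \hline
M\"obius & $t>0$ & all $k$ & $(2t)_k$\\ \hline
planar & $t\ge3/2$ & all $k$ & $K_k(t)$\\ \hline
planar & $t>0$ & $1$ & $4t$\\ \hline
planar & $t\ge1$ & $2$ & $2t(8t+1)$\\ \hline
planar & $0<t<1$ & $2$ & $6t\big(1+2e^{-4(1-t)/(1+2t)}\big)$\\ \hline
planar & $t>2/5$ & all $k$ & comparable to $K_k(t)$\\ \hline
\end{tabular}
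\end{table}

\section{Preliminaries}

\subsection{Conformal graph directed Markov systems}
We work in the setting of \cite[Section 2]{CLUW}. A CGDMS $\cS$ in $\R^n$, $n\ge2$, has a finite vertex set $V$, a countable edge set $E$ and maps $\mathrm i,\mathrm t:E\to V$. To $v\in V$ belong a compact connected set $X_v$, equal to the closure of its interior, and an open connected set $W_v\supset X_v$. To $e\in E$ belongs an injective conformal map $\phi_e:W_{\mathrm t(e)}\to W_{\mathrm i(e)}$. These maps send $X_{\mathrm t(e)}$ into $X_{\mathrm i(e)}$ and are uniform contractions there. Conformal maps, including M\"obius maps, may reverse orientation. The open set condition is not needed for our upper bounds.

We assume that $\cS$ is \emph{maximal}: a word $\omega=\omega_1\cdots\omega_j$ is admissible exactly when $\mathrm t(\omega_l)=\mathrm i(\omega_{l+1})$ for all $l<j$. We also assume that $\cS$ is \emph{finitely irreducible}: any two letters can be joined by a word from a fixed finite list. Let $E^j(v)$ be the set of admissible words of length $j$ with $\mathrm t(\omega_j)=v$, and let $\phi_\omega=\phi_{\omega_1}\circ\dots\circ\phi_{\omega_j}$. We write
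\[
d(x)=\dist(x,\partial W_v)\quad(x\in W_v),\qquad \eta_\cS=\min_v\dist(X_v,\partial W_v).
\]
If $W_v=\R^n$, then $d=\infty$ and all conformal maps on $W_v$ are similarities.

\subsection{The eigenfunction $\rho_t$}
The pressure is
\[
P(t)=\lim_{j\to\infty}\frac1j\log\sum_{v}\sum_{\omega\in E^j(v)}\sup_{X_v}\|D\phi_\omega\|^t.
\]
Let $t>0$ and $P(t)<\infty$. By \cite[Section 2.3]{CLUW}, the averages
\begin{equation}\label{eq:ces}
u_m(x)=\frac1m\sum_{j=1}^me^{-jP(t)}\sum_{\omega\in E^j(v)}\|D\phi_\omega(x)\|^t
\end{equation}
converge uniformly on each $X_v$ to a positive function $\rho_t$, and
\begin{equation}\label{eq:eig}
e^{P(t)}\rho_t(x)=\sum_{\mathrm t(e)=v}\|D\phi_e(x)\|^t\rho_t(\phi_e(x)),\qquad x\in X_v.
\end{equation}
For a smooth function $u$ we set
\[
\|D^ku(x)\|=\max_{|\xi|=1}\Big|\frac{d^k}{dr^k}\Big|_{r=0}u(x+r\xi)\Big|.
\]
By Banach's theorem \cite{Ba} this is the norm of $D^ku(x)$ as a $k$-linear form. In particular $|D^\alpha u|\le\|D^ku\|$ whenever $|\alpha|=k$.

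\subsection{Univalent functions}\label{sec:univ}
Let $\bS$ be the compact class of univalent functions $f(z)=z+a_2z^2+\cdots$ on the unit disk $\D$. The Koebe function is $\cK(z)=z(1-z)^{-2}$, with $\cK'(z)=(1+z)(1-z)^{-3}$. We use the distortion estimates $|f'(z)|\le\cK'(|z|)$ and $|f''(z)/f'(z)|\le6/(1-|z|)$, together with the following results.

(U1) \cite[Section 6.1]{Po} Every $f\in\bS$ is the initial element of a Loewner chain $f(z,s)$, $s\ge0$. Here $e^{-s}f(\cdot,s)\in\bS$ and $\partial_sf=zp\,\partial_zf$ for almost all $s$, where $p(z,s)=1+p_1(s)z+\cdots$ is measurable in $s$, holomorphic in $z$ and has positive real part. Conversely, every such $p$ generates a chain. Comparison of coefficients gives
\begin{equation}\label{eq:a23}
a_2=-\int_0^\infty e^{-s}p_1\,ds,\qquad a_3-a_2^2=-\int_0^\infty e^{-2s}p_2\,ds .
\end{equation}

(U2) \cite[Chapter 3]{Du} Single-slit maps are dense in $\bS$. For such a map $p=(1-\kappa(s)z)/(1+\kappa(s)z)$, with $\kappa$ continuous and $|\kappa|=1$. The function $\varphi_s=f(\cdot,s)^{-1}\circ f$ maps $\D$ onto $\D$ minus a Jordan arc, and $e^s\varphi_s\to f$ locally uniformly as $s\to\infty$.

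(U3) (Fekete and Szeg\H o \cite{FS}) The maximum of $|a_3-\mu a_2^2|$ on $\bS$ is $1+2e^{-2\mu/(1-\mu)}$ for $0\le\mu<1$. For $\mu\le0$ it is $3-4\mu$.

(U4) Let
\[
I_t(r,f)=\frac1{2\pi}\int_0^{2\pi}|f'(re^{i\vartheta})|^td\vartheta,\qquad \beta_f(t)=\limsup_{r\to1}\frac{\log I_t(r,f)}{-\log(1-r)} .
\]
Let $B(t)$ and $B_b(t)$ be the suprema of $\beta_f(t)$ over all $f\in\bS$ and over bounded $f\in\bS$. Then $B(t)=\max\{B_b(t),3t-1\}$ (Makarov \cite[Theorem 5.4]{Ma2}). For $t>2/5$ we have $I_t(r,f)\le A_t(1-r)^{1-3t}$ on $\bS$, with $A_t$ depending only on $t$ (Feng and MacGregor \cite{FM}).

Finally we define
\begin{equation}\label{eq:Ck}
C_k(t)=\sup_{f\in\bS}\Big|\frac{d^k}{dx^k}\Big|_{x=0}|f'(x)|^t\Big|,
\end{equation}
where $x$ is real. Taking $f=\cK$ gives $C_k(t)\ge K_k(t)$. If $(f')^{t/2}=\sum g_jz^j$ with $g_0=1$, then
\begin{equation}\label{eq:conv}
|f'(x)|^t=\sum_{k\ge0}x^k\sum_{j=0}^kg_j\overline{g_{k-j}}.
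\end{equation}
The Cauchy-Schwarz inequality and Parseval's identity therefore give
\begin{equation}\label{eq:cauchy}
C_k(t)/k!\le r^{-k}\sup_{f\in\bS}I_t(r,f)\le r^{-k}\cK'(r)^t,\qquad 0<r<1.
\end{equation}
With $r=k/(k+3t)$ we obtain
\begin{equation}\label{eq:crude}
C_k(t)\le k!\,(2e^3)^t\big(1+\tfrac k{3t}\big)^{3t}.
\end{equation}

\section{Optimal derivative bounds for $\rho_t$}

\begin{thm}\label{thm:main}
Let $\cS$ be a finitely irreducible maximal CGDMS in $\R^n$, $n\ge2$. Let $t>0$ satisfy $P(t)<\infty$, and let $k\ge1$.
\begin{enumerate}
\item For each $v$, the function $\rho_t|_{X_v}$ has a positive real analytic extension to all of $W_v$.
\item If $\cS$ consists of M\"obius maps, then
\[
\|D^k\rho_t(x)\|\le(2t)_k\,d(x)^{-k}\rho_t(x),\qquad x\in W_v.
\]
\item If $n=2$, then
\[
\|D^k\rho_t(x)\|\le C_k(t)\,d(x)^{-k}\rho_t(x),\qquad x\in W_v,
\]
and the constants have the following properties.
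\begin{enumerate}
\item[(a)] If $t\ge3/2$, then $C_k(t)=K_k(t)$ for all $k$.
\item[(b)] $C_1(t)=4t$ for all $t$, and $C_2(t)=K_2(t)=2t(8t+1)$ for $t\ge1$. For $t<1$,
\[
C_2(t)=6t\big(1+2e^{-4(1-t)/(1+2t)}\big)>K_2(t).
\]
\item[(c)] For all $t$ we have $\limsup_{k\to\infty}\log(C_k(t)/k!)/\log k=B(t)$. If $t>2/5$, then $\sup_kC_k(t)/K_k(t)<\infty$.
\end{enumerate}
\item For no $n,t,k$ can the constants in (2) and (3) be decreased. This is so even if one only estimates $|\partial_1^k\rho_t|$ on $X_v$, replaces $d(x)$ by $\eta_\cS$, and considers finite one-vertex systems with disjoint images. If $t<n$, one may also require the limit set to have Hausdorff dimension $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (a), (b) and (c) concern only the class $\bS$. They are proved in Corollary \ref{cor:a} and Propositions \ref{prop:b} and \ref{prop:c}. Here we prove the rest.

As in \cite{FN1,CLUW}, we first estimate a single term $u=\|D\phi_\omega\|^t$ of \eqref{eq:ces}. Fix $x\in W_v$ and a unit vector $\xi$. If $\phi_\omega$ is M\"obius, then $u$ is constant or $u(y)=c|y-a|^{-2t}$ with $a\notin W_v$. In the second case put $R=|x-a|\ge d(x)$. For a suitable angle $\vartheta$,
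\[
u(x+r\xi)=u(x)\,(1-re^{i\vartheta}/R)^{-t}(1-re^{-i\vartheta}/R)^{-t}.
\]
The Taylor coefficients in $r$ are bounded in modulus by those of $u(x)(1-r/R)^{-2t}$; this is the classical bound for Gegenbauer polynomials. If $n=2$, let $\psi$ be whichever of $\phi_\omega$ and $\overline{\phi_\omega}$ is holomorphic. Then
\[
f(z)=\frac{\psi(x+d(x)\xi z)-\psi(x)}{d(x)\xi\psi'(x)}
\]
belongs to $\bS$, and $u(x+r\xi)=u(x)|f'(r/d(x))|^t$. In both cases
\begin{equation}\label{eq:term}
\|D^ku\|\le c_k\,d^{-k}u\quad\text{on }W_v\text{ for all }k,
\end{equation}
with $c_k=(2t)_k$ or $c_k=C_k(t)$ respectively. By Liouville's theorem one of the two cases always applies.

The case $k=1$ gives a Harnack inequality on compact subsets of $W_v$, with constants independent of $\omega$. Since \eqref{eq:ces} converges and is bounded on $X_v$, each series converges in $C^\infty_{\rm loc}(W_v)$, the $u_m$ satisfy \eqref{eq:term}, and $(u_m)$ is precompact in $C^\infty_{\rm loc}(W_v)$. Any limit point is positive, equals $\rho_t$ on $X_v$ and satisfies \eqref{eq:term}. It is real analytic because $c_k/k!$ grows at most polynomially, see \eqref{eq:crude}. As $X_v$ has interior points, the limit point is unique. This proves (1), (2) and the inequality in (3).

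We turn to (4). Let $W$ be the open unit ball, and let $f$ be injective and conformal near $\overline W$, with $f(0)=0$, $\|Df(0)\|=1$ and $0<a\le\|Df\|\le A$ on $W$. Fix $\delta\in(0,1)$ and put $X=\overline B(0,\delta)$. There is $c>0$ such that for each $m\ge2$ we can choose $b_1,\dots,b_m\in B(0,\delta/2)$ with mutual distances at least $cm^{-1/n}$. Consider
\[
\phi_e=\varepsilon f+b_e\quad(1\le e\le m),\qquad 0<2A\varepsilon<\min\{\delta,cm^{-1/n}\}.
\]
These contractions send $W$ into disjoint balls in $X$. They form a system with $\eta_\cS=1-\delta$.

If $t\ge n$, we fix $m=2$ and let $\varepsilon\to0$. If $t<n$ and $m$ is large, every $\varepsilon\in[m^{-1/t}/A,\,m^{-1/t}/a]$ is allowed. We have $m(a\varepsilon)^t\le e^{P(t)}\le m(A\varepsilon)^t$. Also $P(t)$ is continuous in $\varepsilon$, since by the Harnack inequality the limit defining it is uniform. So we can choose $\varepsilon$ in this interval with $P(t)=0$. By Bowen's formula \cite[Theorem 4.2.13]{MU} the limit set then has dimension $t$. We let $m\to\infty$, so that again $\varepsilon\to0$.

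In both cases $\log\rho_t$ is uniformly Lipschitz on $X$, and $|\phi_e(x)-\phi_e(0)|\le A\varepsilon$. Hence \eqref{eq:eig} gives
\[
\rho_t(x)/\rho_t(0)=\|Df(x)\|^te^{O(\varepsilon)},\qquad x\in X.
\]
The derivatives of each order of the left side are uniformly bounded on $X$, so they converge at $0$ to those of $\|Df\|^t$. Thus a valid constant $C$ must satisfy $|\partial_1^k\|Df\|^t(0)|\le C(1-\delta)^{-k}$, and we may let $\delta\to0$.

In the M\"obius case take $f$ with pole at $(1/r,0,\dots,0)$, $r<1$. Then $\|Df\|^t=(1-rx_1)^{-2t}$ on the first axis. In the planar case take $f(z)=F(rz)/r$ with $F\in\bS$. Letting $r\to1$ gives $C\ge(2t)_k$ and $C\ge C_k(t)$ respectively.
\end{proof}

\begin{rem}
The same proof identifies the best constant for each individual multi-index $\alpha$. It is $\max_{|y|=1}\big|D^\alpha|y|^{-2t}\big|$ for M\"obius systems and $\sup_{f\in\bS}\big|D^\alpha|f'|^t(0)\big|$ for planar systems.
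\end{rem}

\section{A coefficient inequality for powers of the derivative}

We write $[z^k]F$ for the $k$-th Taylor coefficient of $F$, and $F\gg0$ if all coefficients are nonnegative. Coefficients with negative index are zero. Throughout this section $q\ge3/4$ and
\[
G(z)=\cK'(z)^q=(1+z)^q(1-z)^{-3q}=\sum_jG_jz^j .
\]
The coefficients of $\log G$ are positive, so $G_j>0$.

\begin{thm}\label{thm:coef}
Let $q\ge3/4$, $f\in\bS$ and $(f')^q=\sum g_jz^j$ with $g_0=1$. Then for every $k\geq1$,
\[
\sum_{j=0}^k\frac{G_{k-j}}{G_j}\,|g_j|^2\le\sum_{j=0}^kG_jG_{k-j}.
\]
\end{thm}

\begin{cor}\label{cor:a}
If $t\ge3/2$, then $C_k(t)=K_k(t)$ for all $k$. Moreover $|[z^k](f')^t|\le[z^k](\cK')^t$ for all $f\in\bS$.
\end{cor}

\begin{proof}
Take $q=t/2$. Since $2|g_jg_{k-j}|\le\frac{G_{k-j}}{G_j}|g_j|^2+\frac{G_j}{G_{k-j}}|g_{k-j}|^2$, the theorem gives $\sum_j|g_jg_{k-j}|\le[z^k]G^2=K_k(t)/k!$. Now use \eqref{eq:conv}.
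\end{proof}

\subsection{Two positivity lemmas}

\begin{lem}\label{lem:binom}
The coefficients $c_m$ of $F(z)=(1+z)^\alpha(1-z)^{-\beta}$ satisfy
\begin{equation}\label{eq:rec}
mc_m=(\alpha+\beta)c_{m-1}+(m-2+\beta-\alpha)c_{m-2},\qquad m\ge1.
\end{equation}
We have $F\gg0$ if $\beta\ge|\alpha|$, and also if $\beta=1/8$ and $0\le\alpha\le1$.
\end{lem}

\begin{proof}
The recurrence expresses $(1-z^2)F'=(\alpha+\beta+(\beta-\alpha)z)F$. In the first case $\log F\gg0$. In the second $c_1>0$, $2c_2=(\alpha-3/8)^2$, and both factors on the right of \eqref{eq:rec} are positive for $m\ge3$.
\end{proof}

For $s\ge0$ define $w=w(z,s)\in\D$ by $\cK(w)=e^{-s}\cK(z)$. Put $\Omega=e^sw/z$ and $w'=\partial_zw$. Then
\begin{equation}\label{eq:flow}
\begin{gathered}
\Omega=\frac{(1-w)^2}{(1-z)^2},\qquad \frac{zw'}w=\frac{1+z}{1-z}\cdot\frac{1-w}{1+w},\\
\partial_sw=-w\,\frac{1-w}{1+w},\qquad (e^sw')^q=\frac{G(z)}{G(w)}.
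\end{gathered}
\end{equation}

\begin{lem}\label{lem:AG}
Let $\mu\ge1$, $s\ge0$ and $H\gg0$. Then, as a power series in $z$,
\[
\frac{1+z}{1-z}\cdot\frac{\Omega^\mu}{(1+w)^2}\,H(w)\gg0 .
\]
\end{lem}

\begin{proof}
Since $w^j=e^{-js}z^j\Omega^j$, we may take $H=1$. By continuity we may assume $s>0$. We use two classical identities \cite{AAR}, a quadratic transformation and Clausen's formula:
\begin{align*}
{}_2F_1(\nu,\nu;2\nu;-4\cK(w))&=(1-w)^{2\nu}\,{}_2F_1(\nu,\tfrac12;\nu+\tfrac12;w^2),\\
{}_2F_1(a,b;a+b+\tfrac12;x)^2&={}_3F_2(2a,2b,a+b;2a+2b,a+b+\tfrac12;x).
\end{align*}
Let $\nu\ge1$. By the first identity,
\[
\Omega^\nu\,{}_2F_1(\nu,\tfrac12;\nu+\tfrac12;w^2)=(1-z)^{-2\nu}\,{}_2F_1(\nu,\nu;2\nu;-4e^{-s}\cK(z)).
\]
We have
\[
[z^m](1-z)^{-2\nu}(-4\cK(z))^j=\frac{(2\nu)_m}{m!}\cdot\frac{(-m)_j(m+2\nu)_j}{(\nu)_j(\nu+\frac12)_j}.
\]
So the $m$-th coefficient of the preceding function is
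\[
\frac{(2\nu)_m}{m!}\,{}_3F_2(-m,m+2\nu,\nu;2\nu,\nu+\tfrac12;e^{-s}).
\]
This is nonnegative by Clausen's formula with $a=-m/2$ and $b=\nu+m/2$. The operator $z\partial_z+\nu$ preserves nonnegativity of coefficients, and applying it gives
\begin{equation}\label{eq:base}
\frac{zw'}w\,\Omega^\nu\sum_{m\ge0}h_{\nu,m}w^{2m}\gg0,\qquad h_{\nu,m}=(\nu+2m)\frac{(\nu)_m(\frac12)_m}{(\nu+\frac12)_m\,m!}.
\end{equation}
In the quotient
\[
\frac{h_{\nu,m+1}}{h_{\nu,m}}=\frac{(\nu+2m+2)(\nu+m)(m+\frac12)}{(\nu+2m)(\nu+m+\frac12)(m+1)}
\]
the denominator exceeds the numerator by $\nu(\nu-1)/2\ge0$. Thus $h_{\nu,m}$ is nonincreasing in $m$.

Define $e_0,e_1,\dots$ by requiring $\sum_{j\le m}e_jh_{\mu+2j,m-j}=1$ for all $m$. Then $e_0=1/\mu$, and subtracting consecutive equations gives
\[
e_mh_{\mu+2m,0}=\sum_{j<m}e_j\,(h_{\mu+2j,m-1-j}-h_{\mu+2j,m-j}).
\]
By induction, as in Kaluza's lemma, all $e_m\ge0$. Multiply \eqref{eq:base} for $\nu=\mu+2j$ by $e_je^{-2js}z^{2j}$ and sum over $j$. The result is $\frac{zw'}w\,\Omega^\mu(1-w^2)^{-1}\gg0$, which is the claim by \eqref{eq:flow}.
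\end{proof}

\subsection{The weights}
Fix $k\geq1$. For $l\ge0$ let
\begin{equation}\label{eq:weights}
\lambda_l(s)=[z^k]\frac{G(z)^2w^l}{G(w)},\qquad \Theta_l(s)=[z^k]\frac{G(z)^2w^l}{G(w)(1+w)^2}.
\end{equation}
Both vanish for $l>k$, and $\lambda_l=\Theta_l+2\Theta_{l+1}+\Theta_{l+2}$. Define
\[
\theta(x)=\sum_m\theta_mx^m=\begin{cases}(1+x)^{-3/4}(1-x)^{-9/8},&3/4\le q\le1,\\ (1-x^2)^{-1},&q>1.\end{cases}
\]

\begin{lem}\label{lem:cone}
For every $s\ge0$ there are $\gamma_0,\dots,\gamma_k\ge0$ such that $\Theta_l(s)=\sum_{M=0}^k\gamma_M\theta_{M-l}$ for all $l\geq0$.
\end{lem}

\begin{proof}
Let $\Psi=G(z)^2/\big(G(w)(1+w)^2\theta(w)\big)$ and $\gamma_M=[z^k]\Psi w^M$. The formula for $\Theta_l$ is immediate. By the first identity in \eqref{eq:flow},
\begin{align*}
\Psi&=\frac{(1+z)^{2q-1}}{(1-z)^{1/8}}\cdot\frac{1+z}{1-z}\,\frac{\Omega^{3q-9/16}}{(1+w)^2}\cdot\frac{(1+w)^{3/4-q}}{(1-w)^{3q-9/4}}&&(q\le1),\\
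\Psi&=\Big(\frac{1+z}{1-z}\Big)^{2q-1}\cdot\frac{1+z}{1-z}\,\frac{\Omega^{2q}}{(1+w)^2}\cdot(1-w^2)^{1-q}&&(q>1).
\end{align*}
By Lemma \ref{lem:binom}, the first factor has nonnegative coefficients in $z$ and the last has nonnegative coefficients in $w$. The exponent of $\Omega$ exceeds $1$. So $\Psi w^M\gg0$ by Lemma \ref{lem:AG}.
\end{proof}

\subsection{A positive semidefinite matrix}
Let $S_j$, $T_j$ and $U_j$ be the coefficients of
\[
S=\frac{G}{1+z},\qquad T=\frac{zG'}{1+z},\qquad U=\frac G{(1+z)^2}.
\]
Given a finitely supported sequence $\Theta$, put $v_b=(b+1)\Theta_b+b\Theta_{b+1}$ and $\ell_b=\Theta_b+\Theta_{b+1}$. Let $Q(\Theta)$ be the symmetric matrix with entries
\begin{equation}\label{eq:Q}
Q_{ab}=qS_{a-1}v_b+(1-q)T_{a-1}\ell_b,\qquad 1\le a\le b.
\end{equation}

\begin{prop}\label{prop:psd}
$Q(\Theta(s))$ is positive semidefinite for every $s\ge0$.
\end{prop}

\begin{proof}
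By Lemma \ref{lem:cone} and linearity we may take $\Theta_b=\theta_{M-b}$ with $M\ge1$. Then $Q$ vanishes outside its first $M$ rows and columns.

Since $3q-1\ge|q-2|$, Lemma \ref{lem:binom} gives $(1-z)U\gg0$. Thus $1=U_0\le U_1\le\cdots$. By \eqref{eq:rec},
\[
mU_m=(4q-2)U_{m-1}+(m+2q)U_{m-2}\le(m+6q-2)U_{m-1}.
\]
Hence $r_b=U_{b-2}/U_{b-1}$ satisfies
\begin{equation}\label{eq:r}
\frac{b-1}{b+6q-3}\le r_b\le1,\qquad b\ge1.
\end{equation}
For $b\ge1$ put $\sigma_b=S_b-S_{b-1}$ and $\tau_b=T_b-T_{b-1}$. From $S=(1+z)U$, $((1-z)S)'=(4q-2+2qz)U$ and $(1-z)T=qz(4+2z)U$ we get
\begin{equation}\label{eq:STU}
\begin{gathered}
S_{b-1}=(1+r_b)U_{b-1},\qquad b\sigma_b=(4q-2+2qr_b)U_{b-1},\\
\tau_b=q(4+2r_b)U_{b-1}.
\end{gathered}
\end{equation}
In particular $S_b$ and $T_b$ increase, starting from $S_0=1$ and $T_0=0$.

\smallskip
\emph{Case 1: $3/4\le q\le1$.} We show that both terms of \eqref{eq:Q} are positive semidefinite. A matrix $(x_{\max(a,b)})$ with $x$ nonnegative and nonincreasing is positive semidefinite, being a nonnegative combination of square blocks of ones. The same holds for $(x_{\min(a,b)})$ with $x$ nonnegative and nondecreasing.

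Let $\pi_m=\theta_m-\theta_{m-2}$. These are the coefficients of $(1+x)^{1/4}(1-x)^{-1/8}$, so $\pi_m\ge0$ by Lemma \ref{lem:binom}. Hence $\theta_m\geq0$ and $\ell_b-\ell_{b+1}=\pi_{M-b}\ge0$. The second term of \eqref{eq:Q} is therefore positive semidefinite by the Schur product theorem.

The first term is $qS_{a-1}S_{b-1}\cdot(v_b/S_{b-1})$, so it suffices to show that $v_b/S_{b-1}$ is nonincreasing. By \eqref{eq:STU} and \eqref{eq:r},
\begin{align*}
\frac{b\sigma_b}{S_{b-1}}=4q-2+\frac{2(1-q)r_b}{1+r_b}&\ge4q-2+\frac{(1-q)(b-1)}{b+3q-2}\\
&=(3q-1)\Big(1-\frac{1-q}{b+3q-2}\Big)\ge\frac{5b}{4b+1},
\end{align*}
because both factors increase with $q$. Thus $S_b/S_{b-1}\ge(4b+6)/(4b+1)$, and we need $(4b+6)v_b\ge(4b+1)v_{b+1}$. With $m=M-b\geq0$ this reads
\begin{equation}\label{eq:need}
(b+1)\big((4b+1)\pi_m+5\theta_m\big)\ge(3b+2)\theta_{m-1}.
\end{equation}
It certainly holds if $5\theta_m\ge3\theta_{m-1}$.

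The coefficients of $(1-x)\theta(x)$ alternate in sign, by Lemma \ref{lem:binom} applied after $x\mapsto-x$. So $\theta_m\ge\theta_{m-1}$ for even $m$, and \eqref{eq:need} follows for these $m$.

For odd $m$ consider $c_m=\pi_m-\pi_{m-1}$, the coefficients of $(1+x)^{1/4}(1-x)^{7/8}$. By \eqref{eq:rec}, $mc_m=-\frac58c_{m-1}+(m-\frac{25}8)c_{m-2}$. We have $c_2<0<c_3$, so by induction $(-1)^mc_m<0$ for all $m\ge2$. Hence $5\pi_m\ge3\pi_{m-1}$ for odd $m\ge3$, which says that $5\theta_m-3\theta_{m-1}$ is nondecreasing along odd $m$. The recurrence $m\theta_m=\frac38\theta_{m-1}+(m-\frac18)\theta_{m-2}$ gives, with errors below $10^{-4}$,
\[
\begin{array}{c|ccccc}
m&1&3&5&7&9\\ \hline
\theta_{m-1}&1&1.0078&1.0218&1.0349&1.0466\\
\theta_m&0.375&0.4854&0.5499&0.5955&0.6308
\end{array}
\]
Thus $5\theta_9>3\theta_8$, which settles all odd $m\ge9$. For $m=1,3,5,7$ the table gives
\[
2\pi_m+2\theta_m-\theta_{m-1}>0.1,\qquad 9\pi_m+5\theta_m-3\theta_{m-1}>0.2 .
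\]
These imply \eqref{eq:need} for $b=1$ and for $b\ge2$ respectively.

\smallskip
\emph{Case 2: $q>1$.} Now $\ell_b=1$ and $v_b\in\{b,b+1\}$ for $b\le M$, and $v_M=M+1$. The second term of \eqref{eq:Q} is negative, and we compare the two terms through their inverses.

Let $u,v$ be positive vectors with $\Delta_b=u_{b+1}v_b-u_bv_{b+1}>0$ for $b<M$. The symmetric matrix with entries $u_av_b$, $a\le b$, is the covariance matrix of a Brownian motion sampled at the increasing times $u_b/v_b$ and multiplied by $v_b$. So it is positive definite, and its inverse is the matrix of the form
\begin{equation}\label{eq:inv}
\frac{y_1^2}{u_1v_1}+\sum_{b<M}\frac{(v_by_{b+1}-v_{b+1}y_b)^2}{v_bv_{b+1}\Delta_b}.
\end{equation}
This inverse is tridiagonal, with off-diagonal entries $-1/\Delta_b$.

Let $\cG_1$ and $\cG_2$ be the symmetric $M\times M$ matrices with entries $qS_{a-1}v_b$ and $(q-1)(T_{a-1}+1)$ for $a\le b$. Then $Q\ge\cG_1-\cG_2$. For $\cG_2$ we have $\Delta_b=(q-1)\tau_b$. For $\cG_1$, by \eqref{eq:STU},
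\begin{equation}\label{eq:wr}
\Delta_b\ge q\big(bS_b-(b+2)S_{b-1}\big)=q(b\sigma_b-2S_{b-1})=(q-1)\tau_b .
\end{equation}
So both matrices are positive definite, and $J=\cG_2^{-1}-\cG_1^{-1}$ is tridiagonal with nonpositive off-diagonal entries. It suffices to prove $J\ge0$. For any positive vector $\xi$,
\[
y^{\mathsf T}Jy=\sum_b\frac{(J\xi)_b}{\xi_b}\,y_b^2-\sum_{b<M}J_{b,b+1}\,\xi_b\xi_{b+1}\Big(\frac{y_b}{\xi_b}-\frac{y_{b+1}}{\xi_{b+1}}\Big)^2.
\]
Hence it is enough to check $J\xi\ge0$ componentwise for $\xi_b=S_{b-1}$.

The last column of $\cG_1$ is $q(M+1)\xi$. With the convention $\sigma_0=\tau_0=1$, this fact and \eqref{eq:inv} give
\begin{align*}
(J\xi)_b&=\frac1{q-1}\Big(\frac{\sigma_{b-1}}{\tau_{b-1}}-\frac{\sigma_b}{\tau_b}\Big)\qquad(b<M),\\
(J\xi)_M&=\frac{\sigma_{M-1}}{(q-1)\tau_{M-1}}-\frac1{q(M+1)}.
\end{align*}
The last entry is positive. This is clear for $M=1$, and otherwise it follows from $(q-1)\tau_b\le qb\sigma_b$, see \eqref{eq:wr}. It remains to show that $\tau_b/\sigma_b$ is nondecreasing. For $b\ge1$, \eqref{eq:STU} gives $\tau_b/\sigma_b=b\chi(r_b)>1$, where $\chi(r)=1+(2q-1+qr)^{-1}$. By \eqref{eq:r},
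\[
b\chi(r_b)-b\chi(1)=\frac{bq(1-r_b)}{(3q-1)(2q-1+qr_b)}\le\frac{2qb}{(3q-1)b+3(2q-1)^2-q}\le1 .
\]
Therefore $b\chi(r_b)\le(b+1)\chi(1)\le(b+1)\chi(r_{b+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coef}}
Let $\upsilon(z)=z(1-z)/(1+z)$ and $\cL h=\upsilon h'+q(\upsilon'-1)h$. Then $\cL z^j=\sum_{l\ge j}L_{lj}z^l$, where $L_{jj}=j$ and
\[
L_{lj}=2(-1)^{l-j}\big(q(l+1)+(1-q)j\big),\qquad l>j.
\]
Differentiating $\upsilon\cK'=\cK$ gives $\cL G=0$, that is,
\begin{equation}\label{eq:null}
\sum_jL_{lj}G_j=0\quad\text{for all }l.
\end{equation}
By \eqref{eq:flow}, $\partial_s[(e^sw')^qh(w)]=-(e^sw')^q(\cL h)(w)$. Since $\lambda_j=[z^k]G(z)(e^sw')^qw^j$, it follows that $\dot\lambda_j=-\sum_l\lambda_lL_{lj}$.

By (U2) we may assume that $f$ is a single-slit map. Write $(e^{-s}\partial_zf(z,s))^q=\sum g_l(s)z^l$. Loewner's equation gives $\dot g_l=\sum_jL_{lj}\kappa^{l-j}g_j$. Consider
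\[
\Phi(s)=\sum_{l=0}^k\lambda_l(s)\frac{|g_l(s)|^2}{G_l}.
\]
At a fixed time put $x_l=\bar\kappa^{\,l}g_l/G_l$. The two differential equations and \eqref{eq:null} yield
\[
\dot\Phi=\sum_{j\le l}\lambda_lL_{lj}G_j\big(2\re\bar x_lx_j-|x_j|^2\big)=-\sum_{j<l}\lambda_lL_{lj}G_j|x_l-x_j|^2.
\]
Let $y_a=(-1)^a(x_a-x_{a-1})$, so that $|x_l-x_j|^2=\sum_{j<a,b\le l}(-1)^{a+b}y_a\bar y_b$. For $a\le b$, the coefficient of $y_a\bar y_b$ and of $y_b\bar y_a$ in $\dot\Phi$ is
\[
2\sum_{l\ge b}\sum_{j<a}(-1)^{l-b}(-1)^{a-1-j}\big(q(l+1)+(1-q)j\big)\lambda_lG_j.
\]
The alternating sums of $G_j$ and $jG_j$ are $S_{a-1}$ and $T_{a-1}$. Those of $\lambda_l$ and $(l+1)\lambda_l$ are $\ell_b$ and $v_b$, because $\lambda_l=\ell_l+\ell_{l+1}$ and $(l+1)\lambda_l=v_l+v_{l+1}$. So the coefficient is $2Q_{ab}$, and $\dot\Phi\ge0$ by Proposition \ref{prop:psd}.

At $s=0$ we have $w=z$ and $\lambda_l=G_{k-l}$, so $\Phi(0)$ is the left side of the desired inequality. As $s\to\infty$, $w\to0$ locally uniformly. Hence $\lambda_0\to[z^k]G^2$ and $\lambda_l\to0$ for $l\ge1$. The $g_l(s)$ are bounded by compactness of $\bS$, and $g_0=1$. Thus $\Phi(0)\le[z^k]G^2$. \qed

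\begin{rem}
The conjectured range $t\ge1$ corresponds to $q\ge1/2$. It requires a further idea: for $q=1/2$, $k=2$ and $s=0$ one finds $Q=\frac12\left(\begin{smallmatrix}1&3\\3&5\end{smallmatrix}\right)$, which is indefinite.
\end{rem}

\section{The planar constants for arbitrary $t$}

\subsection{First and second derivatives}

\begin{prop}\label{prop:b}
Statement (b) of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
We have $\log f'=2a_2z+(3a_3-2a_2^2)z^2+\cdots$. The first derivative of $|f'(x)|^t$ at $0$ is $2t\re a_2$, so $C_1(t)=4t$. With $\mu=2(1-t)/3$, the second derivative is $6t\Lambda(f)$, where
\[
\Lambda(f)=\re(a_3-a_2^2)+(1-\mu)(\re a_2)^2-\tfrac13(\im a_2)^2 .
\]
Since $|f'|^t$ is subharmonic and $\bS$ is rotation invariant, $-\min\Lambda\le\max\Lambda$. So $C_2(t)=6t\max\Lambda$.

Given $f$, replace $p$ in (U1) by $\frac12\big(p(z,s)+\overline{p(\bar z,s)}\big)$. By \eqref{eq:a23} this produces $f^*\in\bS$ with $a_2^*=\re a_2$ and $a_3^*-a_2^{*2}=\re(a_3-a_2^2)$. Then
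\[
\Lambda(f^*)=a_3^*-\mu a_2^{*2}\ge\max\{\Lambda(f),\ \re(a_3-\mu a_2^2)\}.
\]
Hence $\max\Lambda=\max\re(a_3-\mu a_2^2)=\max|a_3-\mu a_2^2|$, and (U3) gives the stated values.

For $t<1$ the inequality $C_2>K_2$ amounts to $e^{-2\mu/(1-\mu)}>1-2\mu$. This is trivial for $\mu\ge\frac12$. For $0<\mu<\frac12$ it follows from $\log(1-2\mu)=-2\operatorname{artanh}\frac\mu{1-\mu}$.
\end{proof}

\subsection{Derivatives of high order}
The next lemma is a version, for real coefficients and arbitrary $t$, of the perturbation argument in \cite{CJ}.

\begin{lem}\label{lem:CJ}
There are $R\ge2$ and $A$, depending only on $t$, such that
\[
I_t(1-R/k,F)\le A\,C_k(t)/k!
\]
for all $k\ge2R$ and all $F\in\bS$ with real coefficients.
\end{lem}

\begin{proof}
Implied constants depend only on $t$. Let $r=1-R/k$ and $H(z)=F'(rz)^t$. By the distortion estimates, $H'/H=O(k/R)$ for $|z|\le1+1/k$. On the unit circle let $u=\overline H/|H|$, and let $u_k$ be its Fej\'er mean of degree $k-1$. Then $|u_k|\le1$, and both $u$ and $u_k$ have derivative $O(k/R)$. The Fej\'er kernel has mass $O(R^{-1/2})$ outside $|\vartheta|\le\sqrt R/k$, so $u_k-u=O(R^{-1/2})$.

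The polynomial $h=z^ku_k$ has real coefficients and vanishes at $0$. By the maximum principle, $|h|\le1$ and $zh'=kh+O(k/R)$ on $\overline\D$. Put $\psi(z)=z(1+\varepsilon h(z)/k)$. Then $\psi'=1+\varepsilon h+O(\varepsilon/R)$. For small $\varepsilon>0$ the map $\psi$ is therefore univalent, and $|\psi|\le1+1/k$. So $F_\varepsilon=F(r\psi)/r$ belongs to $\bS$ and has real coefficients. On the unit circle,
\[
(F_\varepsilon')^t=H(\psi)(\psi')^t=H\cdot\big(1+t\varepsilon h+O(\varepsilon^2+\varepsilon/R)\big).
\]
Integrating against $z^{-k}$ gives
\[
[z^k](F_\varepsilon')^t-[z^k](F_0')^t=\varepsilon\big(t+O(\varepsilon+R^{-1/2})\big)I_t(r,F).
\]
The derivatives $F_0'$ and $F_\varepsilon'$ are positive on $(-1,1)$, so the left side has modulus at most $2C_k(t)/k!$. It remains to fix $\varepsilon$ small and $R$ large.
\end{proof}

\begin{prop}\label{prop:c}
Statement (c) of Theorem \ref{thm:main} holds.
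\end{prop}

\begin{proof}
By \eqref{eq:Kk}, $K_k(t)/k!\sim2^tk^{3t-1}/\Gamma(3t)$. The claim for $t>2/5$ thus follows from (U4) and \eqref{eq:cauchy} with $r=k/(k+1)$.

Let $\gamma$ be the upper limit in (c). For $\beta>0$ and an open set $Y$ put
\[
N_\beta(f,Y)=\iint_{Y\cap\D}|f'|^t(1-|z|)^{\beta-1}\,dx\,dy.
\]
This is finite if $\beta>\beta_f(t)$. Conversely, $I_t(r,f)\le c_\beta(1-r)^{-\beta}N_\beta(f,\D)$, since $I_t$ increases with $r$. Suppose that $\psi$ is conformal near a point of $\partial\D$ and locally preserves $\partial\D$ and its inner side. For a small neighborhood $Y$ of that point, $N_\beta(f\circ\psi,Y)$ and $N_\beta(f,\psi(Y))$ are then comparable, uniformly in $f$.

\emph{The bound $\gamma\le B(t)$.} Let $\beta>B(t)$. The sets $\{f\in\bS:N_\beta(f,\D)\le m\}$ are closed by Fatou's lemma, and they cover $\bS$. By Baire's theorem one of them contains a neighborhood of a single-slit map $f_0$. Let $\varphi_s$ be as in (U2) for $f_0$. As $s\to\infty$, the functions $e^sf\circ\varphi_s\in\bS$ tend to $f_0$ uniformly in $f\in\bS$. So for one fixed $s$ we have $N_\beta(e^sf\circ\varphi_s,\D)\le m$ for all $f\in\bS$.

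The map $\varphi_s$ takes some arc of $\partial\D$ onto an arc of $\partial\D$, and extends across it by reflection. Hence $N_\beta(f,Y)$ is bounded on $\bS$ for some neighborhood $Y$ of a boundary point. By rotation and compactness, $N_\beta(f,\D)$ is bounded on $\bS$. Now \eqref{eq:cauchy} gives $\gamma\le\beta$.

\emph{The bound $\gamma\ge B(t)$.} By Lemma \ref{lem:CJ}, $\beta_F(t)\le\gamma$ for every univalent $F$ with real coefficients. In particular $\gamma\ge\max\{0,3t-1\}$. By (U4) it suffices to show that $N_\beta(f,Y)<\infty$ when $f\in\bS$ is bounded, $\beta>\gamma$, and $Y$ is a small neighborhood of a given point $\zeta\in\partial\D$.

Let $Z=f^{-1}(\overline B(0,1/8))$. Remove from $\D\setminus Z$ the part of the radius $[0,-\zeta]$ beyond its last point in $Z$. Let $\psi$ map the upper half-disk conformally onto the resulting simply connected domain, taking $(-1,1)$ onto an arc $\Sigma\subset\partial Z$ which stays away from the cut. Let $\mathsf m$ be a M\"obius map from the exterior of $\overline B(0,1/8)$ onto the upper half-plane, with pole outside $\overline{f(\Sigma)}$.

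By reflection, $F=\mathsf m\circ f\circ\psi$ extends to a univalent function on $\D$ with real coefficients. So $N_\beta(F,\D)<\infty$. Near $\zeta$ the function $|\mathsf m'\circ f|$ is bounded below, because $f$ is bounded. Also $\psi^{-1}$ takes an arc of $\partial\D$ around $\zeta$ onto an arc of $\partial\D$, and extends conformally across it. Hence $N_\beta(f,Y)<\infty$.
\end{proof}

\begin{rem}
Makarov \cite{Ma1} showed that $B(t)>3t-1$ for $t\le1/3$. In that range $C_k(t)/K_k(t)$ is therefore unbounded, and a formula for $C_k(t)$ would determine the unknown function $B(t)$. On the other hand, Binder, Ivrii, Prause and Smirnov \cite{BIPS} recently proved that $B_b(t)\le t^2/4$ for $|t|\le2$. With their result, the exponent in (c) is $3t-1$ for $t\ge6-4\sqrt2$ and at most $t^2/4$ for smaller $t$.
\end{rem}

\section{An application}\label{sec:app}

Suppose that $\|D\rho_t\|\le C_\nabla\rho_t$ and $\|D^2\rho_t\|\le C_H\rho_t$ on a planar mesh. By \cite[Section 4.3]{CLUW}, the relative error of linear interpolation on a triangle of diameter $h$ is at most $\frac16C_He^{C_\nabla h}h^2$. The extension of $\rho_t$ used there agrees with ours, as both are limits of \eqref{eq:ces}. If the mesh has distance $\eta$ from $\partial W_v$, Theorem \ref{thm:main} allows
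\[
C_\nabla=4t/\eta,\qquad C_H=C_2(t)/\eta^2 .
\]

For the system of three quadratic maps in \cite[Section 6.3]{CLUW} one has $\eta=0.99$ and $t\le0.693$. The error bound used there is $\frac{24205}3e^{435h}h^2$. Since $C_2(t)$ is increasing and $C_2(0.693)<9.13$, it can be replaced by
\[
1.56\,e^{2.8h}h^2 .
\]
On the mesh of \cite{CLUW} with about $1.4\cdot10^5$ nodes, where $h<0.00156$, this lowers the bound from about $3.8\cdot10^{-2}$ to less than $4\cdot10^{-6}$. The bound reported there for $1.3\cdot10^7$ nodes is about $2.5\cdot10^{-4}$. We have not repeated the matrix computations, and we claim no new dimension enclosure.

\end{document}
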